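# A Short Proof that Recognizing Tolerance and Bounded Tolerance Graphs is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a tolerance graph every vertex carries an interval and a tolerance, and two vertices are adjacent when the overlap of their intervals reaches one of their tolerances. Mertzios, Sau, and Zaks showed that recognizing tolerance graphs and recognizing bounded tolerance graphs are NP-complete problems, even on trapezoid graphs. We give a short, self-contained proof of this theorem. Our main tool is a trapezoid graph whose vertices are the arcs of a given digraph. Once two sources and two sinks have been added to the digraph, this graph is a tolerance graph exactly when the digraph can be partitioned into two acyclic sets, and in that case it is a bounded tolerance graph. The only structural property of tolerance representations that we need concerns chordless cycles on four vertices.

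## 1. Introduction

### 1.1. Tolerance graphs and related graph classes

A *tolerance representation* of a graph $G=(V,E)$ assigns to each vertex $v$ a closed real interval $I_v$ and a number $t_v>0$ so that, for distinct vertices $u$ and $v$,
$$uv\in E \iff |I_u\cap I_v|\ge \min\{t_u,t_v\}.$$
The representation is *bounded* if $t_v\le |I_v|$ for all $v$. Graphs with such representations are called *tolerance graphs* and *bounded tolerance graphs*, respectively. They go back to Golumbic and Monma [5] and are the subject of the monograph [7].

Fix two horizontal lines $L_1$ and $L_2$. An intersection graph of trapezoids with one base on each line is a *trapezoid graph*. Allowing only parallelograms gives exactly the bounded tolerance graphs [2]. Trapezoid graphs are recognizable in polynomial time [9], and Hayward and Shamir [8] placed the recognition of tolerance and of bounded tolerance graphs in NP.

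Mertzios, Sau, and Zaks [10] proved that both problems are NP-complete, even for trapezoid graphs. To our knowledge, theirs is the only proof in the literature. It analyzes the components of $G\setminus N[u]$ in a trapezoid graph $G$, and derives a vertex-splitting algorithm that produces a permutation graph while preserving an acyclicity property. A truth assignment is then read from a representation of the permutation graph. This settles the bounded case. A further argument shows that unbounded tolerances do not help to represent the graphs of the reduction.

### 1.2. Our contribution

We reprove the theorem of [10] in full. With a digraph $D$ we associate a trapezoid graph $G(D)$ that has one vertex for each arc of $D$. Consider a vertex of $D$ in our instances. The chordless four-cycles of $G(D)$ force the tolerances of the arcs entering it to be either all smaller or all larger than those of the arcs leaving it. This colors the vertices of $D$ with two colors, and no directed cycle can be monochromatic. Conversely, any such coloring gives a bounded tolerance representation by an explicit formula.

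The argument only compares tolerances, and never has to recover where the intervals of an unknown representation lie. It therefore needs no structure theory of trapezoid graphs, no vertex splitting, and no separate treatment of unbounded tolerances.

Several ingredients come from earlier work. From [10] we take the starting problem, monotone-NAE-3-SAT, and the idea that a violated clause should force a cyclic chain of strict inequalities, which there compare slopes. Lemma 2.1 is the four-cycle case of the known fact that tolerance graphs are alternately orientable, due to Golumbic, Monma, and Trotter [6]; see also [4, 7]. Takaoka [12] used chordless four-cycles as ordering constraints to prove that deciding whether a graph has an acyclic alternating orientation is NP-complete. The NP-completeness of partitioning a digraph into two acyclic sets, which underlies Lemma 3.1, is due to Bokal et al. [3]. We include proofs of both lemmas. What is new is the graph $G(D)$ and its analysis in Lemmas 2.3, 2.5, and 2.6.

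**Organization of the paper.** Section 2 defines $G(D)$ and relates its tolerance representations to colorings of $D$. Section 3 gives the reduction and treats bounded tolerance graphs. Section 4 draws the same conclusion for tolerance graphs, and Section 5 contains some final remarks.

## 2. Trapezoid graphs and tolerance representations

We begin with the four-cycle property (Section 2.1). We then construct $G(D)$ (Section 2.2) and study when it is a tolerance graph (Section 2.3).

**Notation.** Graphs are finite and simple. Digraphs have no loops or parallel arcs, but may contain two opposite arcs, which form a directed cycle of length two. The arc $(i,j)$ *leaves* $i$ and *enters* $j$. We write $I_v=[l_v,r_v]$, and the empty set has length $0$. For every $s>0$,
$$|I_u\cap I_v|\ge s \iff r_x-l_y\ge s \ \text{ for all } x,y\in\{u,v\}. \tag{1}$$

### 2.1. Chordless four-cycles

**Lemma 2.1** (cf. [6]). *Let $a,b,c,d$ induce a four-cycle in $G$ whose two non-edges are $ab$ and $cd$. In every tolerance representation of $G$, either $\max\{t_a,t_b\}<\min\{t_c,t_d\}$ or $\max\{t_c,t_d\}<\min\{t_a,t_b\}$.*

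*Proof.* By symmetry, let $t_a$ be the least of the four tolerances, and put $\gamma=\min\{t_c,t_d\}$. It suffices to show that $t_b<\gamma$. Suppose instead that $t_b\ge\gamma$.

Let $\lambda=\max\{l_c,l_d\}$ and $\rho=\min\{r_c,r_d\}$. Since $cd$ is a non-edge, $\rho-\lambda<\gamma$. Each of $I_c$ and $I_d$ meets $I_a$ in length at least $t_a$, and meets $I_b$ in length at least $\gamma$. Hence (1) gives
$$r_a-\lambda,\ \ \rho-l_a,\ \ r_a-l_a\ \ge\ t_a \qquad\text{and}\qquad r_b-\lambda,\ \ \rho-l_b,\ \ r_b-l_b\ \ge\ \gamma\ \ge\ t_a .$$
It follows that
$$r_a-l_b=(r_a-\lambda)+(\rho-l_b)-(\rho-\lambda)>t_a,$$
$$r_b-l_a=(r_b-\lambda)+(\rho-l_a)-(\rho-\lambda)>t_a .$$
By (1) again, $|I_a\cap I_b|\ge t_a$. Thus $ab$ is an edge, a contradiction. ∎

### 2.2. The trapezoid graph of a digraph

Let $D$ be a digraph on the vertex set $\{1,\dots,N\}$, viewed as points of the real line. The *span* of an arc is the closed interval between its two ends. Two distinct arcs are *apart* if their spans are disjoint, and they *overlap* if their spans share an interval $[i,i+1]$ with $i$ an integer. In the only remaining case the spans are $[p,i]$ and $[i,q]$ with $p<i<q$, and we say that the arcs *touch at* $i$.

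**Definition 2.2.** The vertices of the graph $G(D)$ are the arcs of $D$. Two arcs are adjacent if and only if

1. they overlap, or
2. they touch at a vertex $i$, and one of them enters $i$ while the other leaves $i$.

**Lemma 2.3.** *$G(D)$ is a trapezoid graph.*

*Proof.* Represent an arc with span $[p,q]$ by the closed trapezoid with long base $[p,q]$ and short base $[p+\frac13,q-\frac13]$. Put the long base on $L_1$ if the arc points to the right, and on $L_2$ otherwise.

Arcs that are apart get disjoint trapezoids. If two spans contain $[i,i+1]$, then both trapezoids contain the vertical segment between $L_1$ and $L_2$ at abscissa $i+\frac12$. If two arcs touch at $i$, their trapezoids can meet only at abscissa $i$, where each has a single point, namely an endpoint of its long base. So they meet exactly when the arcs point in the same direction, that is, when one enters $i$ and the other leaves $i$. ∎

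### 2.3. Acyclic colorings and tolerance representations

**Definition 2.4.** An *acyclic 2-coloring* of $D$ colors each vertex red or blue so that no directed cycle is monochromatic. A vertex $i$ is *full* if it has an in-neighbor and an out-neighbor smaller than $i$, and also an in-neighbor and an out-neighbor larger than $i$.

**Lemma 2.5.** *Suppose that every vertex lying on a directed cycle of $D$ is full. If $G(D)$ is a tolerance graph, then $D$ has an acyclic 2-coloring.*

*Proof.* Fix a tolerance representation of $G(D)$ and a full vertex $i$. Consider the quadruples of arcs $(a,b,c,d)$ in which $a$ enters $i$ from the left, $b$ enters $i$ from the right, $c$ leaves $i$ to the left, and $d$ leaves $i$ to the right. Since $i$ is full, there is at least one choice for each coordinate.

The pairs $ac$ and $bd$ are edges by the first rule of Definition 2.2, and $ad$ and $bc$ are edges by the second. The pairs $ab$ and $cd$ are non-edges. By Lemma 2.1, the quadruple is either *rising*, meaning that $t_a$ and $t_b$ are both smaller than $t_c$ and $t_d$, or *falling*, meaning that they are both larger.

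Two quadruples that differ in one coordinate share an entering arc and a leaving arc, so they are of the same type. By changing one coordinate at a time, we see that all quadruples at $i$ are of the same type. Color $i$ red if they are rising, and blue if they are falling. Any arc $e$ entering $i$ and any arc $f$ leaving $i$ lie in a common quadruple. Therefore
$$t_e<t_f \ \text{ if $i$ is red}, \qquad t_e>t_f\ \text{ if $i$ is blue}.$$

Color the vertices that are not full arbitrarily. Let $e_1,\dots,e_s$ be the consecutive arcs of a directed cycle. All its vertices are full. If they were all red, we would have $t_{e_1}<\dots<t_{e_s}<t_{e_1}$, and if they were all blue, the reverse inequalities would hold. Both are impossible. ∎

**Lemma 2.6.** *If $D$ has an acyclic 2-coloring, then $G(D)$ is a bounded tolerance graph.*

*Proof.* List the red vertices in a topological order of the subdigraph they induce, followed by the blue vertices in a reverse topological order of theirs. Along this list, give the vertices the increasing weights $3^{-N},\dots,3^{-2},3^{-1}$. Let $w_i$ denote the weight of $i$.

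Call an arc *high* at its end $i$ if $i$ is red and the arc leaves $i$, or if $i$ is blue and the arc enters $i$. Otherwise call it *low* at $i$. An arc that is high at $i$ and low at $j$ is either $(i,j)$ with both ends red, or $(j,i)$ with both ends blue. In both cases $i$ precedes $j$ in the list, and so $w_j\ge 3w_i$.

For each arc $e$, obtain $I_e$ by extending the span of $e$ by $w_i$ beyond each end $i$ at which $e$ is high. Put
$$t_e=\min\bigl(\{1\}\cup\{w_j : e \text{ is low at } j\}\bigr).$$
Then $0<t_e\le1\le|I_e|$. By the preceding paragraph, and since $3w_i\le 1$,
$$t_e\ge 3w_i\ \text{ if $e$ is high at $i$},\qquad t_e\le w_i\ \text{ if $e$ is low at $i$}. \tag{2}$$

We check that this represents $G(D)$. Let $e$ and $f$ be distinct arcs.

- If they are apart, their spans are at distance at least $1$. All extensions are at most $\frac13$, so $I_e\cap I_f=\emptyset$.
- If they overlap, then $|I_e\cap I_f|\ge 1\ge\min\{t_e,t_f\}$.
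- If they touch at $i$, with one entering and one leaving, then exactly one is high at $i$. Thus $|I_e\cap I_f|=w_i\ge\min\{t_e,t_f\}$ by (2).
- If they touch at $i$, with both entering or both leaving, then both are low or both are high at $i$. If both are low, $|I_e\cap I_f|=0<\min\{t_e,t_f\}$. If both are high, $|I_e\cap I_f|=2w_i<\min\{t_e,t_f\}$ by (2).

Each case agrees with Definition 2.2. ∎

## 3. The recognition of bounded tolerance graphs

An instance of *monotone-NAE-3-SAT* is a formula $\phi$ with variables $x_1,\dots,x_n$ and $k$ clauses, each consisting of three unnegated variables. It is *NAE-satisfiable* if some truth assignment puts both truth values into every clause. Deciding this is NP-complete [11]. We turn $\phi$ into a digraph $D_\phi$ and then apply Section 2.

### 3.1. The digraph $D_\phi$

Take one vertex for each variable. For each clause, take a directed triangle on three new vertices, one for each occurrence of a variable in the clause. Join each occurrence to its variable by two opposite arcs. Call these $n+3k$ vertices *inner*, and number them $3,\dots,N-2$ in any order, where $N=n+3k+4$.

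Now add two sources, numbered $1$ and $N$, each with an arc to every inner vertex. Add also two sinks, numbered $2$ and $N-1$, each with an arc from every inner vertex. The result is $D_\phi$. Every inner vertex is full, and the four added vertices lie on no directed cycle. Hence $D_\phi$ satisfies the fullness hypothesis of Lemma 2.5.

**Lemma 3.1** (cf. [3]). *The formula $\phi$ is NAE-satisfiable if and only if $D_\phi$ has an acyclic 2-coloring.*

*Proof.* Identify the two colors with the two truth values. In an acyclic 2-coloring, the cycles of length two force every occurrence to have the color opposite to that of its variable. No clause triangle is monochromatic, so every clause contains variables of both colors.

Conversely, given an NAE-satisfying assignment, color each variable with its value and each of its occurrences with the opposite value. Color the sources and sinks arbitrarily. A monochromatic directed cycle contains only inner vertices and uses no arc between a variable and an occurrence. It must therefore be a clause triangle, but each of these has both colors. ∎

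### 3.2. The trapezoid graph $G(D_\phi)$

The graph $G(D_\phi)$ has $9k+4(n+3k)=21k+4n$ vertices. It can be computed from $\phi$ in polynomial time, together with the trapezoid representation of Lemma 2.3.

**Theorem 3.2.** *The following statements are equivalent:*

1. *$\phi$ is NAE-satisfiable;*
2. *$G(D_\phi)$ is a bounded tolerance graph;*
3. *$G(D_\phi)$ is a tolerance graph.*

*Proof.* The first statement implies the second by Lemmas 3.1 and 2.6. The second implies the third by definition. The third implies the first by Lemmas 2.5 and 3.1. ∎

**Theorem 3.3.** *Recognizing bounded tolerance graphs is NP-complete, even when the input is a trapezoid graph given with a trapezoid representation.*

*Proof.* Hardness follows from Theorem 3.2 and Lemma 2.3. Membership in NP is known [8], and we recall the linear programming argument for completeness.

By (1), an edge $uv$ is correctly represented exactly when, for some $z\in\{u,v\}$, we have $r_x-l_y\ge t_z$ for all $x,y\in\{u,v\}$. A non-edge $uv$ is correctly represented exactly when, for some $x,y\in\{u,v\}$, we have $r_x-l_y<t_u$ and $r_x-l_y<t_v$. Guess these choices for all pairs, and add the conditions $l_v\le r_v$, $t_v>0$, and $t_v\le r_v-l_v$. The resulting linear system is homogeneous, so by scaling we may require each strict inequality to hold with slack at least $1$. Its feasibility can then be tested in polynomial time. ∎

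## 4. The recognition of tolerance graphs

Lemma 2.1 holds whether or not the representation is bounded, so the same instances settle the general case.

**Theorem 4.1.** *Recognizing tolerance graphs is NP-complete, even when the input is a trapezoid graph given with a trapezoid representation.*

*Proof.* Hardness follows from Lemma 2.3 and the equivalence of the first and third statements of Theorem 3.2. For membership in NP, omit the conditions $t_v\le r_v-l_v$ from the preceding proof. ∎

## 5. Concluding remarks

We have obtained both hardness results of [10] from one construction and one property of four-cycles. The argument also applies to some larger classes. An orientation of a graph is *alternating* if the edge directions alternate around every chordless cycle of length at least four. If it is also acyclic, the positions of the vertices in a topological order satisfy the conclusion of Lemma 2.1, which is the only property of the tolerances used in Lemma 2.5. Hence recognition is NP-hard on trapezoid graphs for every class that contains the bounded tolerance graphs and whose members all have acyclic alternating orientations.

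The representations built in Lemma 2.6 contain properly nested intervals, so the proof does not cover unit or proper tolerance graphs. The recognition problems for these two classes are still listed as open in [1].
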